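# A converse to the cobordism invariance of the index

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Moroianu proved that an elliptic pseudodifferential operator on a closed manifold has index zero if its symbol class extends over a compact filling. We turn this implication into an equivalence. On an $n$-manifold, a symbol class extends over some filling if and only if an explicit list of twisted indices, nonlinear in the symbol, and the natural indices modulo $2^{\lfloor n/2\rfloor+1}$ all vanish. We also show that some positive multiple of a symbol class extends if and only if its $4^n$-th multiple does, and that this is decided by the twisted indices and Stiefel–Whitney numbers. No orientability or spin$^c$ hypothesis is needed.

## 1. Introduction

Manifolds are smooth, and need not be connected or orientable. We identify $TM$ with $T^*M$. For a real vector bundle $V$, we write $K^i(V)$ for the reduced complex $K$-theory of its Thom space. Throughout,
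$$n\ge1,\qquad m=\lfloor n/2\rfloor+1 .$$

A *symbol* on a closed $n$-manifold $M$ is a class $\sigma\in K^0(TM)$. Every symbol comes from an elliptic pseudodifferential operator $D$, and we put $\operatorname{ind}\sigma=\operatorname{ind}D$.

The pair $(M,\sigma)$ **bounds** if there are a compact manifold $X$ with $\partial X=M$ and a class $\omega\in K^1(TX)$ restricting to $\sigma$ in $K^1(TM\oplus\mathbb R)\cong K^0(TM)$. By [Mo, §4.1], this is equivalent to the hypothesis of Moroianu's main theorem holding for some $X$.

Under disjoint union, cobordism classes of pairs form a group $\Omega_n$, the compact version of Carvalho's group [C1]. The inverse of $[M,\sigma]$ is $[M,-\sigma]$, and $[M,\sigma]=0$ exactly when $(M,\sigma)$ bounds.

### Previous results

**Theorem (Carvalho [C1], Moroianu [Mo]).** *If $(M,\sigma)$ bounds, then $\operatorname{ind}\sigma=0$.*

For twisted signature operators this is due to Atiyah and Singer [P]. It has versions for noncompact manifolds and group actions [C1], families [C2], $KK$-theory [H, DGM], the coarse index [W], realizations of operators on singular spaces [K], and orientation torsors [U]. These versions start from a given cobordism and draw a conclusion about the index.

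Three kinds of results point in the other direction.

* For a *given* filling $X$, the exact sequence in $K$-homology shows that $\sigma$ extends if and only if $[D]$ maps to zero in $K_0(X)$; see [BDT]. This does not say whether a suitable $X$ exists.
* The index is a complete invariant for coarser relations, namely Baum–Douglas equivalence [BD] and $KK$-bordism [DGM] over a point. These relations do not produce a manifold with boundary $M$.
* Classical characteristic-number theorems [P, St] treat manifolds carrying a chosen orientation or spin$^c$ structure and a bundle. General symbols and their cobordisms carry no such structure.

To my knowledge, no necessary and sufficient condition for a general symbol to bound was known, and $\Omega_n$ had not been computed even rationally.

### The invariants

**Degree.** For even $n$, restricting $\sigma$ to a fibre gives an element of $K^0(T_xM)\cong\mathbb Z$, defined up to sign. Its absolute value is the *degree* of $\sigma$ at $x$. For odd $n$ the degree is defined to be $0$. Let $M_d$ be the union of the components of degree $d$. The degree is also locally constant on cobordisms, so
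$$\Omega_n=\bigoplus_{d\ge0}\Omega_n^d .$$

**Twisted indices.** The product and the Thom isomorphism for $TM\otimes\mathbb C$ give a pairing
$$\langle\ ,\ \rangle:K^0(TM)\otimes K^0(TM)\to K^0(TM\oplus TM)\cong K^0(M).$$
Let $R(\sigma)\subset K^0(M)$ be the subring generated by
$$\Lambda^i(TM\otimes\mathbb C)\quad(i\ge0),\qquad \langle\psi^a\sigma,\psi^b\sigma\rangle\quad(a,b\ge1),$$
where the $\psi^a$ are the Adams operations. Our first condition is:

> **(I)** $\operatorname{ind}\big((\sigma\cdot E)|_{M_d}\big)=0$ for all $d\geq0$ and all $E\in R(\sigma)$.

These are the indices of $D$ with coefficients in the virtual bundles $E$.

**Indices modulo $\ell$.** Let $P_\ell=S^1\cup_\ell e^2$, and put $K^i(V;\mathbb Z/\ell)=\widetilde K^i(\operatorname{Th}V\wedge P_\ell)$. A class in $K^0(TM;\mathbb Z/\ell)$ is the symbol of an elliptic family on $M$ parametrized by $P_\ell$. Its index lies in $\widetilde K^0(P_\ell)=\mathbb Z/\ell$.

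Consider triples $(Y,V,\alpha)$, where $Y$ is a finite complex of dimension at most $n+1$, $V\to Y$ is a real bundle of rank $n+1$, and $\alpha\in K^1(V)$. A *mod $\ell$ operation* $\theta$ assigns to each triple a class $\theta(\alpha)\in K^1(V;\mathbb Z/\ell)$, naturally under pullback by bundle maps. It need not be additive. Taking $V=TM\oplus\mathbb R$ gives $\theta(\sigma)\in K^0(TM;\mathbb Z/\ell)$. Our second condition is:

> **(II)** $\operatorname{ind}\theta(\sigma)=0$ in $\mathbb Z/2^m$ for every mod $2^m$ operation $\theta$.

### Results

**Theorem A.** *The pair $(M,\sigma)$ bounds if and only if* (I) *and* (II) *hold.*

The Carvalho–Moroianu theorem is contained in the case $E=1$ of the "only if" direction. That direction follows from known index theory. The new assertion is the converse, which produces $X$ and $\omega$ from the vanishing of indices.

The following criteria use only explicit invariants.

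**Theorem B.**

1. *Some disjoint union of $k\ge1$ copies of $(M,\sigma)$ bounds if and only if* (I) *holds. In that case $2^m$ copies bound.*
2. *The pair $(M,k\sigma)$ bounds for some $k\ge1$ if and only if* (I) *holds and all Stiefel–Whitney numbers of each $M_d$ vanish. In that case $(M,4^n\sigma)$ bounds.*
3. *Suppose that $\sigma$ has constant odd degree $d$. Then $M$ is spin$^c$ and $\sigma=\delta W$, where $\delta$ is a spin$^c$ Dirac symbol and $W\in K^0(M)$ has rank $d$. The pair $(M,\sigma)$ bounds if and only if* (I) *holds and all mod $2$ characteristic numbers formed from the classes $w_i(M)$ and $c_i(W\otimes(\det W)^{-1})$ vanish.*

Since $\operatorname{ind}(k\sigma)=k\operatorname{ind}\sigma$, part 2 describes exactly the operators whose index can be shown to vanish by applying the Carvalho–Moroianu theorem to a direct sum of copies.

**Theorem C.** *Let $d\geq 0$, with $d=0$ if $n$ is odd. Then $\Omega_n^d$ is finitely generated and its torsion subgroup is killed by $2^m$. Its rank is the number of monomials of degree $n$,*
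$$p_I\,u_{q_1}\cdots u_{q_r},$$
*in free graded-commutative variables $p_i$ of degree $4i$ and $u_q$ of degree $q$, where $i,q>0$ and $q\equiv n \pmod 2$. Here $r$ must be odd if $d=0$, and $r\geq0$ is arbitrary if $d>0$.*

For $n=1,\dots,6$, the ranks of $\Omega_n^0$ are $1,1,1,1,2,3$.

Section 9 shows that the nonlinear twists in (I) are needed, that (II) cannot be dropped, and that the multiplier in Theorem B(2) cannot be independent of $n$.

I do not claim that the constants $2^m$ and $4^n$ are optimal. For each $n$ and $d$ the proof gives a finite sufficient list of operations in (II), but not closed formulas for them. Unlike [Mo], the proofs use the index theorem.

Theorem A is modelled on the Hattori–Stong theorem. The proof injects $\Omega_n$ into the connective $K$-homology of a Thom spectrum, bounds the torsion there by a transfer, and detects that torsion on a finite skeleton.

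## 2. Standard results used

**(F1) Index theory.** The analytic and topological indices of an elliptic family agree [AS]. For a single symbol, write $\operatorname{ch}\sigma=U\cdot\sigma_\bullet$. Here $U$ is the Thom class, $\sigma_\bullet\in H^*(M;\mathbb Q^w)$, and $\mathbb Q^w$ is the rational orientation system. Then
$$\operatorname{ind}\sigma=\pm\int_M\sigma_\bullet\operatorname{Td}(TM\otimes\mathbb C),$$
with a sign depending only on $n$. The index of a family vanishes if its symbol extends over a family of compact fillings [C2].

**(F2) Classical cobordism** (Thom, Wall, Milnor, Novikov; see [St]). A closed manifold bounds if and only if its Stiefel–Whitney numbers vanish. A closed oriented manifold is an oriented boundary if and only if its Stiefel–Whitney and Pontryagin numbers vanish. The groups $\pi_*MU$ are free abelian.

**(F3) The Anderson–Brown–Peterson splitting** ([ABP], [St, Ch. XI]). Let $ku$ denote connective complex $K$-theory. After localization at $2$, the spectrum $M\mathrm{Spin}^c$ is a wedge of $ku$ and positive suspensions of $ku$ and $H\mathbb F_2$. Also, $H^*(B\mathrm{Spin}^c;\mathbb F_2)$ is generated by Stiefel–Whitney classes.

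**(F4) The transfer** ([BG]; see [KZ] for twisted transfers). Let $\rho:Z'\to Z$ be a bundle over a finite complex, with closed manifold fibre $J$ and compact Lie structure group. For each virtual bundle $\xi$ on $Z$ there is a map of Thom spectra
$$\operatorname{tr}:Z^\xi\to Z'^{\,\rho^*\xi}.$$
The composite $\rho\circ\operatorname{tr}$ is multiplication by a stable cohomotopy class in $\pi^0(Z)$, independent of $\xi$. The image of this class in $H^0(Z)$ is $\chi(J)$. Its image in $K^0(Z)$ is the topological index of the fibrewise de Rham symbol. By (F1), this is the alternating sum of the flat bundles with fibres $H^i(J;\mathbb C)$.

**(F5) Two facts from $K$-theory.** For a finite spectrum $T$, the evaluation map
$$K^n(T;\mathbb Z/\ell)\to\operatorname{Hom}(K_nT,\mathbb Z/\ell)$$
is onto. This is the universal coefficient theorem [EKMM, IV.4.1], since $K_*$ has graded global dimension one. Also, $\widetilde K^0(\mathbb{RP}^n)\cong\mathbb Z/2^{\lfloor n/2\rfloor}$ [A].

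## 3. The Thom spectrum of symbols

Put $\varepsilon=2m-n\in\{1,2\}$. Let $\mathbf K_j$ be the $j$-th space of the $\Omega$-spectrum of complex $K$-theory. Define
$$F=\operatorname{Map}_*(S^{2m},\mathbf K_\varepsilon),\qquad B=EO(2m)\times_{O(2m)}F .$$
The space $F$ is equivalent to $\mathbb Z\times BU$ for even $n$, and to the infinite unitary group for odd $n$. In both cases its integral homology is free.

Let $\gamma$ denote the universal bundle on $BO(2m)$ and its pullbacks. Evaluation defines a class $u\in K^\varepsilon(\gamma)$ over $B$, with the following universal property.

> **(U)** For a rank $2m$ bundle $V$ over a CW complex $Y$, the map $f\mapsto f^*u$ is a bijection from homotopy classes of bundle maps $(Y,V)\to(B,\gamma)$ to $K^\varepsilon(V)$.

Indeed, the space of bundle maps to the universal bundle over $BO(2m)$ is weakly contractible. The lifts of one such map to $B$ are the based maps $\operatorname{Th}V\to\mathbf K_\varepsilon$.

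**Lemma 1.** $\Omega_n\cong\pi_n(B^{2m-\gamma})$.

*Proof.* By the Pontryagin–Thom theorem, the right side is the bordism group of closed $n$-manifolds with a map $f:M\to B$ and a stable isomorphism $TM\oplus\mathbb R^\varepsilon\cong f^*\gamma$. Pulling back $u$ gives a class in $K^\varepsilon(TM\oplus\mathbb R^\varepsilon)=K^0(TM)$. On a bordism $X$ it gives a class in $K^1(TX)$. This defines a homomorphism to $\Omega_n$.

Applying (U) to $TM\oplus\mathbb R^\varepsilon$ and $TX\oplus\mathbb R^{\varepsilon-1}$ defines a homomorphism in the other direction. Since $n<2m$, every stable isomorphism of rank $2m$ bundles over $M$ is homotopic to the stabilization of an isomorphism. Hence (U) shows that the two homomorphisms are inverse. ∎

The components $B_d$ of $B$ are indexed by the degree. The space $B_0$ fibres over $BO(2m)$, with fibre the base-point component $F_0$ of $F$. For $d>0$, the space $B_d$ fibres over $BSO(2m)$ with fibre $\{d\}\times BU$, because a reflection reverses the sign on $\pi_0F$.

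Each $B_d$ therefore has a CW model with finite skeleta. Fix $d$, and put
$$Z=\text{the }(n+2)\text{-skeleton of }B_d,\qquad T=Z^{2m-\gamma}.$$
Then $T$ is a finite spectrum with cells in dimensions $0,\dots,n+2$, and
$$\Omega_n^d\cong\pi_nT .$$
In particular, $\Omega_n^d$ is finitely generated.

## 4. Condition (I) detects everything except torsion

Write $\sigma_\bullet=\sum_q\sigma_q$, with $\sigma_q\in H^q(M;\mathbb Q^w)$ and $q\equiv n\pmod2$. The *characteristic numbers* of $(M,\sigma)$ are
$$\int_M p_I(M)\,\sigma_{q_1}\cdots\sigma_{q_r},\qquad r\text{ odd},\quad q_i\ge0, \tag{1}$$
where $p_I$ is a monomial in Pontryagin classes. Since $r$ is odd, the integrand has coefficients in $\mathbb Q^w$, and no orientation is needed.

**Lemma 2.** *The numbers (1) all vanish if and only if $\operatorname{ind}(\sigma E)=0$ for all $E\in R(\sigma)$.*

*Proof.* Let $\mathcal A\subset H^*(M;\mathbb Q)$ be the rational span of $\operatorname{ch}R(\sigma)$. We claim that $\mathcal A$ is the algebra generated by the $p_i$ and the products $\sigma_q\sigma_{q'}$.

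The Chern characters of the $\Lambda^i(TM\otimes\mathbb C)$ are polynomials in the $p_i$. Conversely, $R(\sigma)$ contains every $\psi^a(TM\otimes\mathbb C)$. Varying $a$ and inverting a Vandermonde matrix shows that $\mathcal A$ contains every homogeneous component of $\operatorname{ch}(TM\otimes\mathbb C)$. Hence it contains all $p_i$, and also $\operatorname{Td}(TM\otimes\mathbb C)^{\pm1}$.

The formula for the Chern character of a complex Thom class gives
$$\operatorname{ch}\langle\psi^a\sigma,\psi^b\sigma\rangle=\pm\operatorname{Td}(TM\otimes\mathbb C)\sum_{q,q'}a^{(n+q)/2}\,b^{(n+q')/2}\,\sigma_q\sigma_{q'}, \tag{2}$$
with a sign depending only on $n$. The same Vandermonde argument, in $a$ and in $b$, proves the claim.

By (F1), the indices all vanish if and only if $\int_M x\,\sigma_\bullet=0$ for all $x\in\mathcal A$. If $x$ is a monomial of degree $n-q$ in the generators just found, this integral is $\int_Mx\,\sigma_q$. These are exactly the numbers (1). ∎

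**Lemma 3.** *The class $[M,\sigma]$ is torsion if and only if* (I) *holds. The rank of $\Omega_n^d$ is as stated in Theorem C.*

*Proof.* We may work in one degree $d$. The rational Hurewicz and Thom isomorphisms give
$$\Omega_n^d\otimes\mathbb Q\cong H_n(B_d;\mathbb Q^w),\qquad [M,\sigma]\mapsto f_*[M].$$
Write $\operatorname{ch}u=U\sum_q u_q$, so that $f^*u_q=\sigma_q$ with compatible suspension conventions.

Let $\widetilde B_d\to BSO(2m)$ be the pullback of $B_d\to BO(2m)$. On each component of the fibre, the $u_q$ with $q>0$ restrict, up to sign, to the components of the universal Chern character. These freely generate the rational cohomology of that component.

By the Leray–Hirsch theorem, the rational cohomology of each component of $\widetilde B_d$ is freely generated in degrees at most $n$ by the $p_i$ and these $u_q$. The Euler class does not occur, because its degree is $2m>n$.

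The deck transformation of $\widetilde B_d\to B_d$ fixes the $p_i$ and changes the sign of each $u_q$. The group $H^n(B_d;\mathbb Q^w)$ is its $(-1)$-eigenspace.

* If $d=0$, the cover is connected. The eigenspace has as a basis the monomials with an odd number of factors $u_q$.
* If $d>0$, the cover has two components, on which $u_0=\pm d$. The eigenspace is isomorphic to the cohomology of one component, so every monomial occurs. On the component where $u_0=d$, multiplying by $u_0/d$ if necessary makes the number of factors odd.

This gives the rank. It also shows that $f_*[M]=0$ exactly when the numbers (1) vanish. Now apply Lemma 2. ∎

## 5. The torsion

**Proposition 4.**

1. *The torsion subgroup of $ku_nT$ is killed by $2^m$.*
2. *The group $\pi_nT$ has no odd torsion.*
3. *The Hurewicz map $\pi_nT\to ku_nT$ is injective.*

*Proof.* Let $\rho:Z'\to Z$ be the bundle of orthogonal complex structures on $\gamma$, and put $T'=Z'^{\,2m-\gamma}$. The fibre is $J=O(2m)/U(m)$. It has two components, each of Euler characteristic $2^{m-1}$, and a reflection interchanges them.

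We first show that $\pi_nT'$ and $ku_nT'$ are torsion-free. The bundle of complex structures over all of $B$ is the pullback of $B$ to $BU(m)$. Multiplication by the $K$-theory Thom class gives a fibre homotopy equivalence from $BU(m)\times F$ to this pullback.

The maps $Z\to B_d$ and $BU(m)\to BU$ are both $(n+2)$-connected. Therefore $T'$ has the same $\pi_n$ and $ku_n$ as $MU\wedge F'_+$, where $F'$ is a union of one or two components of $F$. The relevant Atiyah–Hirzebruch spectral sequences have $E^2$-terms
$$H_*(F';\pi_*MU)\qquad\text{and}\qquad H_*(MU\wedge F'_+;\pi_*ku).$$
These are free abelian, and all differentials vanish rationally. Both sequences collapse, and both groups are free.

*(1)* Let $\lambda=(\det\gamma)\otimes\mathbb C$. The group $O(2m)$ acts on $H^*(J)$ through its group of components, interchanging the two components of $J$. By (F4), $\rho_*\operatorname{tr}_*$ therefore acts on $ku_nT$ as cap product with
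$$2^{m-1}(1+\lambda)=2^m+2^{m-1}(\lambda-1)\in K^0(Z)=ku^0(Z).$$

Since $ku$ is connective, every class in $ku_nT$ comes from the Thom spectrum over the $n$-skeleton of $Z$. On that skeleton $\lambda$ is pulled back from $\mathbb{RP}^n$, so $2^{m-1}(\lambda-1)=0$ there by (F5). Hence
$$\rho_*\operatorname{tr}_*=2^m\quad\text{on }ku_nT.$$
The map $\operatorname{tr}_*$ kills torsion, because $ku_nT'$ is torsion-free. This proves (1).

*(2)* The map $\rho\circ\operatorname{tr}:T\to T$ induces multiplication by $2^m$ on integral homology. It is thus an equivalence after inverting $2$. So $\pi_nT[\frac12]$ injects into the torsion-free group $\pi_nT'[\frac12]$.

*(3)* The group $\pi_n(M\mathrm{Spin}^c\wedge T)$ is the bordism group of closed $n$-manifolds with a map $f:M\to Z$ and a spin$^c$ structure on the stable bundle $f^*\gamma-TM$. The spin$^c$ Thom isomorphism
$$K^\varepsilon(f^*\gamma)\cong K^0(TM)$$
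turns $f^*u$ into a symbol of degree $d$. The same construction applies to bordisms and commutes with restriction to the boundary. It defines a homomorphism
$$\pi_n(M\mathrm{Spin}^c\wedge T)\to\Omega_n^d=\pi_nT .$$
When the spin$^c$ structure comes from a stable trivialization, this is the construction in Lemma 1. So this homomorphism is a left inverse of the map induced by the unit $S\to M\mathrm{Spin}^c$.

By (F3), there is a map $ku_{(2)}\to M\mathrm{Spin}^c_{(2)}$ inducing an isomorphism on $\pi_0$. After multiplying by a unit of $\mathbb Z_{(2)}$, we may assume that it sends $1$ to $1$. The injective map
$$(\pi_nT)_{(2)}\to\pi_n(M\mathrm{Spin}^c\wedge T)_{(2)}$$
then factors through the Hurewicz map to $(ku_nT)_{(2)}$.

Thus the kernel of $\pi_nT\to ku_nT$ consists of odd torsion. By (2), it is zero. ∎

**Proof of Theorems C and B(1).** Parts (1) and (3) of Proposition 4 show that $2^m$ kills the torsion of each $\Omega_n^d$. Finite generation was shown in Section 3. The remaining assertions follow from Lemma 3. ∎

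## 6. Proof of Theorem A

**Necessity.** Suppose that $(M,\sigma)$ is the boundary of $(X,\omega)$. Condition (I) holds by Lemma 3. For any operation $\theta$, naturality shows that $\theta(\omega)\in K^1(TX;\mathbb Z/2^m)$ restricts to $\theta(\sigma)$. Cobordism invariance of the families index gives (II).

**Sufficiency.** Suppose that (I) holds and that $(M,\sigma)$ does not bound. We construct an operation violating (II).

Choose $d$ such that $t=[M_d,\sigma]\in\pi_nT$ is nonzero. By Lemma 3, $t$ is torsion. Put $\ell=2^m$.

*Step 1: detecting $t$ in periodic $K$-theory.* Let $Q$ be the cofibre of $ku\to K$. Then $\pi_iQ=0$ for $i>-2$, and $\pi_{-2}Q=\mathbb Z$. Since $T$ has no cells above dimension $n+2$,
$$Q_{n+1}T=0,\qquad Q_nT=H_{n+2}(T;\mathbb Z),$$
and the second group is free. We obtain an exact sequence
$$0\to ku_nT\to K_nT\to H_{n+2}(T;\mathbb Z).$$
It identifies the torsion subgroups of $ku_nT$ and $K_nT$.

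By Proposition 4, the image of $t$ in $K_nT$ is a nonzero torsion element, and the torsion subgroup of $K_nT$ is killed by $\ell$. As $K_nT$ is finitely generated, some homomorphism $K_nT\to\mathbb Z/\ell$ is nonzero on that image. By (F5), there is a class
$$\varphi\in K^n(T;\mathbb Z/\ell)\quad\text{with}\quad t^*\varphi\ne0\ \text{ in }\mathbb Z/\ell,$$
where $t$ is regarded as a stable map $S^n\to T$.

*Step 2: constructing the operation.* The Thom isomorphism for $\gamma\oplus\gamma=\gamma\otimes\mathbb C$, together with Bott periodicity, gives
$$K^n(T;\mathbb Z/\ell)\cong K^\varepsilon(\gamma|_Z;\mathbb Z/\ell). \tag{3}$$
Let $\widehat\varphi$ correspond to $\varphi$.

Given a triple $(Y,V,\alpha)$, define $\theta(\alpha)=0$ on the components of $Y$ whose degree is not $d$. On the remaining components, (U) gives a bundle map $f:V\oplus\mathbb R^{\varepsilon-1}\to\gamma$ over $B_d$, classifying the suspension of $\alpha$.

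Since $\dim Y\le n+1$, cellular approximation moves $f$ into $Z$. It also moves any homotopy between two such maps into $Z$. Therefore
$$\theta(\alpha)=f^*\widehat\varphi\in K^\varepsilon(V\oplus\mathbb R^{\varepsilon-1};\mathbb Z/\ell)=K^1(V;\mathbb Z/\ell)$$
is well defined and natural.

*Step 3: computing its index.* The map $t$ is the composite
$$S^n\xrightarrow{\ \text{collapse}\ }M_d^{\,n-TM}\xrightarrow{\ f\ }T .$$
Embed $M_d$ in $\mathbb R^N$, with normal bundle $\nu$. The topological index first applies the Thom isomorphism from $TM$ to
$$TM\oplus(\nu\otimes\mathbb C)\cong\nu\oplus\mathbb R^N,$$
and then applies the collapse map and Bott periodicity.

The complex bundles $\nu\otimes\mathbb C$ and $TM\otimes\mathbb C$ are stably inverse. So this Thom isomorphism is, up to suspension and sign, the inverse of (3) pulled back to $M_d$. The families index theorem over $P_\ell$ now gives
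$$\operatorname{ind}\theta(\sigma)=\pm\,t^*\varphi\ne0 .$$
Thus (II) fails. ∎

The group in (3) is finite and depends only on $n$, $d$ and the chosen skeleton. This gives the finite list of operations mentioned in the introduction.

## 7. Multiples of a symbol

The class $[M,k\sigma]$ is generally different from $k[M,\sigma]$. It is, however, polynomial in $k$ in the following sense. The proof uses the Eilenberg–Mac Lane idea of cross-effects.

**Lemma 5.** *Let $s$ and $\tau$ be symbols on $M$, with $\tau$ of degree zero. Put $P(k)=[M,s+k\tau]$. Then, for $k\ge0$,*
$$P(k)=\sum_{i=0}^n\binom ki\,\Delta^iP(0),$$
*where $\Delta P(k)=P(k+1)-P(k)$.*

*Proof.* Put $r=n+1$. Let $C$ be the fibre product over $BO(2m)$ of $B$ and $r$ copies of $B_0$. Let $T_C=C^{2m-\gamma}$. A tuple $(M,s,\tau_1,\dots,\tau_r)$, with each $\tau_i$ of degree zero, defines an element of $\pi_nT_C$.

Let $e_i:C\to C$ replace the $i$-th $B_0$-coordinate by the base point of its fibre. These are commuting idempotent maps over $BO(2m)$. Hence
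$$e=\prod_{i=1}^r(1-e_i)$$
is an idempotent self-map of $T_C$ in the stable homotopy category.

By the Künneth theorem, $e$ acts on the homology of the fibre $F\times F_0^r$ as the projection onto
$$H_*(F)\otimes\widetilde H_*(F_0)^{\otimes r}.$$
Since $F_0$ is connected, this vanishes below degree $r$.

Now use the Serre spectral sequence with orientation coefficients. For $j\le n$, the map $e$ is zero on the associated graded group of $H_j(T_C;\mathbb Z)$. It is thus both nilpotent and idempotent on $H_j(T_C;\mathbb Z)$, and hence zero.

The mapping telescope of $e$ is connective, with homology $eH_*(T_C)$ and homotopy $e\pi_*(T_C)$. The Hurewicz theorem gives $e\pi_n(T_C)=0$.

Apply the map $C\to B$ that classifies the sum of the universal classes. We get
$$\sum_{S\subset\{1,\dots,r\}}(-1)^{r-|S|}\Big[M,\ s+\sum_{i\in S}\tau_i\Big]=0 .$$
Take all $\tau_i=\tau$ and replace $s$ by $s+k\tau$. This gives $\Delta^{n+1}P=0$, and Newton's interpolation formula proves the lemma. ∎

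Put $b=m+\lfloor\log_2n\rfloor$. For $1\le i\le n$, the $2$-adic valuation of $\binom{2^b}{i}$ is $b-v_2(i)\ge m$. Lemma 5 and Theorem C therefore give:
$$\text{if }P(0)=0\text{ and every }P(k)\text{ is torsion, then }P(2^b)=0. \tag{4}$$

**Proof of Theorem B(2).** Suppose that $(M,k\sigma)$ bounds. Decomposing the filling by degree shows that each $(M_d,k\sigma)$ bounds. So the Stiefel–Whitney numbers of $M_d$ vanish. Each number (1) for $k\sigma$ is $k^r$ times the corresponding number for $\sigma$. Lemmas 2 and 3 give (I).

Conversely, assume the stated conditions. We may suppose that $M=M_d$. We use the fact that the symbols extending over a fixed filling form a subgroup of $K^0(TM)$.

*Case $d=0$.* Put $P(k)=[M,k\sigma]$. Then $P(0)=0$ by (F2), and each $P(k)$ is torsion by Lemmas 2 and 3. By (4), $(M,2^b\sigma)$ bounds. Since $b\le2n$, so does $(M,4^n\sigma)$.

*Case $d>0$.* Here $n$ is even. Orient $M$ so that $\sigma_0=d$. Inserting a factor $\sigma_0$ shows that the integrals (1) vanish for every $r\geq0$, of either parity. In particular, all Pontryagin numbers vanish. By (F2), $M$ is an oriented boundary.

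Let $s$ be the symbol of the signature operator, with its sign chosen so that $s_0=2^{n/2}$. The class $s_\bullet$ is a polynomial in Pontryagin classes. Moreover, $s$ extends over every oriented filling of $M$; see [P] and [C1, Prop. 2.5]. Put
$$\tau=2^{n/2}\sigma-d\,s,\qquad P(k)=[M,s+k\tau].$$
Then $\tau$ has degree zero and $P(0)=0$. Every characteristic number of $s+k\tau$ is a linear combination of the integrals just shown to vanish. So every $P(k)$ is torsion.

By (4), $s+2^b\tau$ extends to a class $\omega$ on some filling $X$. Discard the closed components of $X$. Then $\omega$ has nonzero degree everywhere, so its restrictions to the fibres orient $X$ compatibly with $M$.

Hence $s$ also extends over $X$. So do $2^b\tau$ and
$$2^{b+n/2}\sigma=2^b\tau+2^bd\,s .$$
Finally, $b+n/2=n+1+\lfloor\log_2n\rfloor\le2n$. Thus $4^n\sigma$ extends over $X$. ∎

## 8. Odd degree

**Proof of Theorem B(3).** Orient $M$ so that $\sigma_0=d$. In the Atiyah–Hirzebruch spectral sequence for $K^*(TM)$, the class $d\cdot U$ survives, since it represents $\sigma$. Applying the differential $\beta Sq^2$ gives $d\,W_3(M)=0$. As $d$ is odd and $2W_3=0$, the manifold $M$ is spin$^c$. By the Thom isomorphism, $\sigma=\delta W$ with $\delta_0=1$ and $\operatorname{rank}W=d$.

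Put
$$\kappa_i=c_i(W\otimes(\det W)^{-1})\bmod2.$$
Changing the spin$^c$ structure replaces $W$ by $W\otimes L$ for a line bundle $L$. This multiplies $W\otimes(\det W)^{-1}$ by $L^{1-d}$, whose first Chern class is even. So $\kappa_i$ does not depend on the choice.

The same construction applies on a cobordism. The mod $2$ numbers in the theorem are therefore homomorphisms $\Omega_n^d\to\mathbb Z/2$. Together with Lemma 3, this proves necessity.

For sufficiency, let $W_0$ be the universal class of rank zero on $BSU$. The class $\delta\cdot(d+W_0)$ defines a map over $BSO(2m)$,
$$B\mathrm{Spin}^c(2m)\times BSU\to B_d .$$
On fibres it is the map
$$BU(1)\times BSU\to\{d\}\times BU,\qquad(L,W_0)\mapsto L\otimes(d+W_0).$$
This is multiplication by $d$ on $\pi_2$ and an isomorphism on all other homotopy groups. The map of total spaces is therefore a $2$-local equivalence of simply connected spaces. Passing to Thom spectra gives
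$$\Omega_n^{\mathrm{Spin}^c}(BSU)_{(2)}\cong(\Omega_n^d)_{(2)}. \tag{5}$$
Under this map, $\kappa_i$ pulls back to $c_i(W_0)\bmod 2$.

Since $BSU$ has only even-dimensional cells, (F3) shows that $(M\mathrm{Spin}^c\wedge BSU_+)_{(2)}$ is a wedge of suspensions of $ku_{(2)}$ and $H\mathbb F_2$. Its torsion homotopy classes are thus detected in mod $2$ homology. Equivalently, they are detected by the numbers formed from the $w_i$ and the $c_i(W_0)$.

If (I) holds, then $[M,\sigma]$ is torsion. If the mod $2$ numbers also vanish, then (5) shows that it is zero after localization at $2$. There is no odd torsion, so $[M,\sigma]=0$. ∎

## 9. Two examples

**Example 6: the nonlinear twists are needed.** Let $M=S^2\times S^2\times S^2$, with spin Dirac symbol $\delta$. Let $H_i$ be the Hopf bundle on the $i$-th factor, and let $x_i=c_1(H_i)$. Put
$$\sigma=\delta\cdot(H_1+H_2+H_3-3),\qquad\text{so that}\qquad\sigma_\bullet=\pm(x_1+x_2+x_3).$$
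The manifold $M$ bounds and $TM$ is stably trivial. By (F1), the index of $\sigma$ vanishes, and so does its index with coefficients in any tensor bundle. But (2) gives
$$\operatorname{ind}(\sigma\cdot\langle\sigma,\sigma\rangle)=\pm\int_M(x_1+x_2+x_3)^3=\pm6 .$$
So no positive multiple of $\sigma$ extends over any filling of $M$.

**Proposition 7.** *For every $j\ge0$ there is a pair $(M,\sigma)$ of degree zero and dimension $n=4^{j+1}+10$ such that $M$ is a boundary and* (I) *holds, but $(M,k\sigma)$ can bound only if $2^{j+1}$ divides $k$.*

In these dimensions, a multiplier in Theorem B(2) must therefore be at least $\sqrt{n-10}$. Also, condition (II) cannot be replaced by the vanishing of the Stiefel–Whitney numbers of $M$.

*Proof.* Let $N\subset\mathbb{CP}^2\times\mathbb{CP}^4$ be the Milnor hypersurface of bidegree $(1,1)$, and let $x,y$ be the hyperplane classes. The manifold $N$ is simply connected, of real dimension $10$. It is spin, since $c_1(N)=2x+4y$.

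Let $\mathsf s_5$ denote the fifth power sum of the Chern roots. Since $x^5=y^5=0$,
$$\mathsf s_5[N]=-\int_{\mathbb{CP}^2\times\mathbb{CP}^4}(x+y)^6=-15 .$$

Put $r=2\cdot4^j$ and $M'=\mathbb{CP}^r\times N$. Let $H$ be the hyperplane bundle on $\mathbb{CP}^r$, and let $h=c_1(H)$. Let $\delta$ be the Dirac symbol for the product of the complex spin$^c$ structure on $\mathbb{CP}^r$ and the spin structure on $N$. Define
$$\sigma'=\delta(H-1),\qquad(M,\sigma)=(M',\sigma')\sqcup(M',0).$$

Then $M=\partial(M'\times[0,1])$, and $\sigma$ has degree zero. On $M'$, every integrand in (1) is a polynomial in $h$ and the Pontryagin classes of $N$. Since $4\nmid10$, all these integrals vanish. Thus (I) holds.

Two spin$^c$ Thom classes of one bundle differ by a line bundle and a sign. Hence $\langle\delta,\delta\rangle=\pm L$ for a line bundle $L$. By (2), and because $H^2(M';\mathbb Z)$ is torsion-free, $c_1(L)=\pm(r+1)h$. In particular, $c_1(L)\equiv h\pmod 2$. Therefore
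$$c\big(L(H-1)^2\big)=\frac{c(LH^2)\,c(L)}{c(LH)^2}\equiv1+h^2\pmod2,$$
and so
$$c\big(\pm\langle k\sigma',k\sigma'\rangle\big)\equiv(1+h^2)^{\pm k^2}\pmod 2. \tag{6}$$

Suppose that $(M,k\sigma)$ is the boundary of $(X,\omega)$ and that $2^{j+1}\nmid k$. Multiplying $\omega$ by a power of $2$, we may assume that $v_2(k)=j$. The right side of (6) is then $1+h^r$.

The product $\omega\cdot\omega\in K^2(TX\otimes\mathbb C)\cong K^0(X)$ is a class $G$ restricting to $\pm\langle k\sigma,k\sigma\rangle$. Let $z\in H^{10}(X;\mathbb F_2)$ be the class obtained by writing $\mathsf s_5$ in terms of Chern classes and substituting $w_{2i}(X)$ for $c_i$.

The class $c_r(G)\,z$ is defined on $X$, so it evaluates to zero on $\partial X$. On the second copy of $M'$ it vanishes, since $G$ restricts to zero there. On the first copy its value is
$$\int_{M'}h^r\big((r+1)h^5+\mathsf s_5(N)\big)=-15\equiv1\pmod2 .$$
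This is a contradiction. ∎

## References

[A] J. F. Adams, *Vector fields on spheres*, Ann. of Math. 75 (1962), 603–632.

[ABP] D. W. Anderson, E. H. Brown and F. P. Peterson, *The structure of the Spin cobordism ring*, Ann. of Math. 86 (1967), 271–298.

[AS] M. F. Atiyah and I. M. Singer, *The index of elliptic operators I, III, IV*, Ann. of Math. 87 (1968), 484–530, 546–604; 93 (1971), 119–138.

[BD] P. Baum and R. G. Douglas, *K homology and index theory*, Proc. Sympos. Pure Math. 38, Part 1 (1982), 117–173.

[BDT] P. Baum, R. G. Douglas and M. E. Taylor, *Cycles and relative cycles in analytic K-homology*, J. Differential Geom. 30 (1989), 761–804.

[BG] J. C. Becker and D. H. Gottlieb, *The transfer map and fiber bundles*, Topology 14 (1975), 1–12.

[C1] C. Carvalho, *A K-theory proof of the cobordism invariance of the index*, K-Theory 36 (2005), 1–31; arXiv:math/0408260.

[C2] C. Carvalho, *Cobordism invariance of the family index*, arXiv:0805.4412.

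[DGM] R. J. Deeley, M. Goffeng and B. Mesland, *Bordisms and unbounded KK-theory*, arXiv:2603.26450.

[EKMM] A. D. Elmendorf, I. Kriz, M. A. Mandell and J. P. May, *Rings, Modules, and Algebras in Stable Homotopy Theory*, Amer. Math. Soc., 1997.

[H] M. Hilsum, *Bordism invariance in KK-theory*, Math. Scand. 107 (2010), 73–89.

[K] T. Krainer, *Cobordism invariance of the index for realizations of elliptic operators revisited*, arXiv:2301.00100.

[KZ] T. Kashiwabara and H. Zare, *Splitting Madsen–Tillmann spectra I. Twisted transfer maps*, Bull. Belg. Math. Soc. Simon Stevin 25 (2018), 263–304.

[Mo] S. Moroianu, *On Carvalho's K-theoretic formulation of the cobordism invariance of the index*, Proc. Amer. Math. Soc. 134 (2006), 3395–3404; arXiv:math/0612217.

[P] R. S. Palais, *Seminar on the Atiyah–Singer Index Theorem*, Ann. of Math. Studies 57, Princeton, 1965.

[St] R. E. Stong, *Notes on Cobordism Theory*, Princeton, 1968.

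[U] M. Upmeier, *Bordism invariance of orientations and real APS index theory*, arXiv:2312.06818.

[W] C. Wulff, *Bordism invariance of the coarse index*, arXiv:1103.3780.
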